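\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\title{The minimal side of the minimal/tight dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\epsilon}
\newcommand{\bd}{\mathrm{bd}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{abstract}
Ferenczi and Rosendal proved that every Banach space has a tight subspace or a
minimal subspace. We strengthen the second alternative from a statement about
embeddings to one about isomorphisms: the minimal subspace can be chosen to
have a basis whose generic subsequence, and whose generic block sequence, spans
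a space isomorphic to the whole. Unless it is $\ell_1$, it can also be chosen to
absorb as a direct summand each of its subspaces whose dual has the
approximation property, and this determines it up to isomorphism. For a block
minimal basis we show that comeagre many block sequences are permutatively
equivalent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The programme of W.T. Gowers \cite{G2} asks for a list of classes of Banach
spaces, each with strong structural properties, such that every Banach space has
a subspace in one of them. One of its dividing lines concerns {\em minimal}
spaces, those which embed into each of their subspaces. It was drawn by
V.~Ferenczi and C.~Rosendal \cite{FR}. They call a space $Y$ {\em tight in} a
basis $(e_n)$ if there are non-empty intervals $G_0<G_1<\ldots$ of integers such
that $Y$ embeds into none of the spaces
$$
\big[e_n \;\big|\; n\notin \textstyle\bigcup_{i\in A}G_i\big],\qquad A\subseteq\N \text{ infinite},
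$$
and they call the basis {\em tight} if every space is tight in it. Their main
theorem, the {\em third dichotomy}, says that every Banach space has a subspace
which is minimal or has a tight basis, and that these cases exclude each other.

This theorem has since been developed in several directions. Ferenczi and
G.~Godefroy \cite{FG} showed that $Y$ is tight in $(e_n)$ exactly when the set of
$A\subseteq\N$ for which $Y$ embeds into $[e_n]_{n\in A}$ is meagre. Rosendal
\cite{R} graded the tight side by countable ordinals. W.~Cuellar Carrera,
N.~de~Rancourt and Ferenczi \cite{CRF} obtained versions inside prescribed
families of subspaces, such as the non-Hilbertian ones, and A.C.~C\'aceres-Rigo
and Ferenczi \cite{CF} treated other kinds of embeddings. In all these
dichotomies, the minimal alternative only provides embeddings.

There is a reason for this. A.M.~Pe\l czar \cite{Pel} proved that a space
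saturated with subsymmetric sequences has a minimal subspace, and Ferenczi
\cite{Fe1} proved the same for basic sequences all of whose subsequences span
isomorphic spaces. But the dual $T^*$ of Tsirelson's space is minimal and
contains no sequence of either kind. In fact, every isomorphism class of block
subspaces of $T^*$ is meagre \cite[Example 5.5]{FG}, just as in a tight space.

We show that this obstruction can always be removed by passing to a suitable
subspace, which in general is not a block subspace.

\begin{defi}
A normalised basis $(u_n)$ of a space $U$ is {\em generically homogeneous} if
there are a constant $C$ and intervals $I_0<I_1<\ldots$ with the following
property. Whenever a block sequence of $(u_n)$ has all the vectors $u_n$,
$n\in I_k$, among its terms for infinitely many $k$, its closed span is
$C$-isomorphic to $U$.
\end{defi}

In particular, $[u_n]_{n\in A}$ is then isomorphic to $U$ as soon as $A$
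contains infinitely many $I_k$, and so for a comeagre set of $A$.

\begin{thm}[3rd dichotomy, isomorphic form]\label{main}
Every Banach space contains a subspace $U$ with a basis $(u_n)$ satisfying
exactly one of the following.
\begin{enumerate}
\item The basis $(u_n)$ is tight.
\item The space $U$ is minimal and $(u_n)$ is generically homogeneous.
\end{enumerate}
\end{thm}

By \cite[Proposition 4.3]{FG}, every Banach space therefore has a basic sequence
on whose block subspaces either embeddability is a meagre relation, or
isomorphism is a comeagre one. Theorem \ref{main} also gives a converse to the
theorems of Pe\l czar and Ferenczi, once ``all subsequences'' is replaced by
``comeagre many'' (Corollary \ref{converse}).

\medskip

Apart from the case of $\ell_1$, the space $U$ in (2) can be chosen canonically,
and we can list all its complemented subspaces. We write FDD for
finite-dimensional decomposition and AP for approximation property.

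\begin{thm}[The universal subspace of a minimal space]\label{universal}
Let $X$ be a minimal space not containing $\ell_1$. Then $X$ has a subspace $U$
such that
\begin{itemize}
\item[(a)] $U$ has a generically homogeneous basis, and the corresponding spaces
$[u_n]_{n\in I_k}$ form a shrinking unconditional FDD of $U$;
\item[(b)] for every Banach space $Y$, we have $U\oplus Y\simeq U$ if and only
if $Y$ embeds into $X$ and $Y^*$ has the AP;
\item[(c)] every subspace of $X$ which contains a complemented copy of $U$, and
whose dual has the AP, is isomorphic to $U$.
\end{itemize}
\end{thm}

Thus a reflexive minimal space has, up to isomorphism, exactly one subspace with
the AP which is complementably universal for all its subspaces with the AP.

For $X=\ell_p$, $1<p<\infty$, the space $U$ is an $\ell_p$-sum of
finite-dimensional spaces of the kind studied by W.B.~Johnson and M.~Zippin
\cite{JZ}. The closest general results that we know need much more than
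minimality. Ferenczi and Godefroy \cite[Lemma 5.3]{FG} found a comeagre
isomorphism class among the block subspaces of a subsymmetric basis. Ferenczi
and Rosendal \cite{FRerg} found a subspace absorbing all its block subspaces
inside any non-ergodic space, a class which they conjectured to contain only
Hilbert space. Topological $0$--$1$ laws for successive FDDs appear in
\cite{Fe2}.

Theorem \ref{universal} follows from an exact criterion, in which one does not
pass to a subspace. Here $\bd(X)$ is the Polish space of rational block
decompositions of $X$, defined in Section \ref{prelim}.

\begin{thm}\label{criterion}
Let $X$ have a shrinking unconditional FDD $(X_n)$. The following are
equivalent.
\begin{enumerate}
\item $X$ is not tight in $(X_n)$.
\item There is a subspace $U$ of $X$ such that comeagre many elements of
$\bd(X)$ span a space isomorphic to $U$.
\end{enumerate}
In that case $U$ can be chosen to satisfy {\rm (a), (b)} and {\rm (c)} of
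Theorem \ref{universal}.
\end{thm}

This also sharpens the local dichotomy of \cite{CRF} (Corollary \ref{local}).

\medskip

Finally, call a normalised basis {\em block minimal} if each of its block
sequences has a further block sequence equivalent to it. In this case the
isomorphisms are given by permutations.

\begin{thm}\label{block}
Let $(e_n)$ be a block minimal basis. Then there is a comeagre set of normalised
block sequences of $(e_n)$ any two of which are permutatively equivalent.
Moreover, $(e_n)$ has an unconditional, generically homogeneous block basis.
\end{thm}

Problem 6.3 of \cite{FG} asks for a space which embeds as a block subspace into
all its block subspaces, and for which isomorphism between block subspaces is
meagre. If the embeddings are understood to send the basis to a block sequence,
Theorem \ref{block} shows that there is none.

Section \ref{limits} shows that the intervals $I_k$ cannot be replaced by
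singletons, that $\ell_1$ is a true exception in Theorem \ref{universal}, and
that the basis in that theorem cannot be made unconditional. We have not been
able to decide whether the basis in Theorem \ref{main}\,(2) can always be
unconditional.

\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}
Banach spaces are real and, like their subspaces, infinite-dimensional unless
we say otherwise. We write $Y\sqsubseteq X$ if $Y$ embeds into $X$, and
$Y\simeq X$ if they are isomorphic. Direct sums carry the maximum norm. We refer
to \cite{LT} for Banach space theory and to \cite{Ke} for descriptive set
theory.

Let $X$ have an unconditional FDD $(X_n)_{n\geq 1}$. After renorming, we may and
shall assume that
\begin{equation}\label{unc}
\Big\lVert\sum \mu_nx_n\Big\rVert\leq \sup_n|\mu_n|\,\Big\lVert\sum x_n\Big\rVert,\qquad x_n\in X_n.
\end{equation}
For a set $A$ of positive integers, $P_A$ is the natural projection onto
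$X_A=[X_n]_{n\in A}$. We write $X(c,d]$ for $X_{(c,d]}$. Tightness of a space in
$(X_n)$ is defined as for bases, using the spaces $X_A$. By the theorem of
James, whose proof applies to FDDs, $(X_n)$ is shrinking if and only if
$\ell_1\not\sqsubseteq X$.

\subsection{Block decompositions}
A {\em block} is a finite-dimensional subspace of $X$ consisting of finitely
supported vectors. Inequalities such as $c<E<F$ refer to supports. A
{\em block decomposition} is a sequence $W=(W_0<W_1<\ldots)$ of non-zero blocks,
and $[W]$ is its closed span. By \eqref{unc}, $W$ is a $1$-unconditional FDD of
$[W]$.

Fix a basis in each $X_n$. A finitely supported vector is {\em rational} if its
coordinates are, and a block is rational if it is spanned by rational vectors. A
linear map $X(c,d]\to X$ is rational if it sends rational vectors to rational
vectors. There are countably many of each. The rational block decompositions
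form a closed subset $\bd(X)$ of a countable power of the discrete set of
rational blocks.

For every block decomposition $W$, the space $[W]$ is $2$-isomorphic to $[W']$
for some $W'\in\bd(X)$. To see this, move $W_j$ to a rational block, without
enlarging its support, by a map within $2^{-j}/6$ of the identity.

A family of linear maps $T_j\colon E_j\to X$, defined on successive blocks, is
{\em $K$-isomorphic} if, for all finite sums with $x_j\in E_j$,
$$
K^{-1}\Big\lVert\sum x_j\Big\rVert\leq\Big\lVert\sum T_jx_j\Big\rVert\leq K\Big\lVert\sum x_j\Big\rVert.
$$
This property passes to subfamilies and to restrictions.

\section{Shifting blocks}\label{shifting}

In this section and in Subsections \ref{richsec}--\ref{apsec}, we assume that
$(X_n)$ is shrinking and unconditional, and that {\em $X$ is not tight in
$(X_n)$}.

\subsection{A shift property}
The embeddings given by the hypothesis need not respect the decomposition. Our
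first lemma extracts from them maps which move blocks forward.

\begin{lemma}\label{shift}
Let $J_0<J_1<\ldots$ be non-empty finite intervals. Then there are an infinite
set $M\subseteq \N$, an integer $K$, and a $K$-isomorphic family of rational maps
$S_k\colon X_{J_k}\to X$, $k\in M$, with $J_k<S_kX_{J_k}$.
\end{lemma}

\begin{proof}
Fix $g\geq 1$ and $\eps>0$. The set of operators $Q\colon X\to X(0,g]$ of norm at
most $1$ is compact for pointwise convergence. Its subsets
$$
\{Q\mid \norm{Q|_{X_{J_k}}}<\eps\},\qquad J_k>g,
$$
are open, and they cover it because the decomposition is shrinking. So finitely
many of them cover it. We can therefore choose $1=g_0<g_1<\ldots$ such that, for
every $Q\colon X\to X(0,g_i]$ with $\norm Q\leq 1$, there is an interval
$J_k\subseteq (g_i,g_{i+1}]$ with $\norm{Q|_{X_{J_k}}}<2^{-i}$.

As $X$ is not tight in $(X_n)$, there are an infinite set $A$ and an embedding
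$T\colon X\to X$ of norm $1$ with $P_{(g_i,g_{i+1}]}T=0$ for all $i\in A$. For
$i\in A$, choose $J_{k_i}\subseteq(g_i,g_{i+1}]$ as above for $Q=P_{(0,g_i]}T$.
Since $Q=P_{(0,g_{i+1}]}T$, there is a rational map $S_{k_i}$ on $X_{J_{k_i}}$,
with values supported after $g_{i+1}$, such that
$$
\norm{S_{k_i}-T|_{X_{J_{k_i}}}}<2^{-i}.
$$
Discard finitely many elements of $A$ so that
$\sum_{i\in A}2^{-i}<\frac12\inf_{\norm x=1}\norm{Tx}$. The remaining maps form a
$K$-isomorphic family for some $K$.
\end{proof}

\subsection{The shift game}
The {\em shift game with constant $K$} begins with II playing an integer
$c_0\geq 0$. In round $j$, player I plays an integer $d_j>c_j$, and II answers
with an integer $c_{j+1}>d_j$ and a rational map
$$
T_j\colon X(c_j,d_j]\to X(d_j,c_{j+1}].
$$
Diagrammatically,
$$
\begin{array}{ccccccc}
{\bf I}  &     & d_0 &          & d_1 &          & \ldots\\
{\bf II} & c_0 &     & T_0,\,c_1 &     & T_1,\,c_2 & \ldots
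\end{array}
$$
Player II wins if $(T_j)$ is $K$-isomorphic. This is a closed condition, so the
game is determined. It is a relative of the generalised asymptotic game of
\cite{FR}. As in \cite[Lemma 3.7]{FR}, we shall bound a strategy for I by a
sequence of intervals.

\begin{lemma}\label{strategy}
For some $K$, player II has a winning strategy in the shift game with constant
$K$ whose first move is $c_0=0$.
\end{lemma}

\begin{proof}
Suppose first that I has a winning strategy $\tau_K$ for every integer $K$.
Write the set of rational maps as an increasing union of finite sets
$\mathcal R_c$. For each $c$, only finitely many positions end with II playing
the integer $c$ and have all their maps in $\mathcal R_c$. Let $\alpha(c)>c$
exceed the replies of $\tau_K$ at these positions for all $K\leq c$.

Choose successive intervals $J_k=(a_k,\alpha(a_k)]$, and let $M$, $K$ and $(S_k)$
be given by Lemma \ref{shift}. We describe a run in which II defeats $\tau_K$.
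She starts with $c_0=a_{k_0}\geq K$, where $k_0\in M$. Suppose that
$c_j=a_{k_j}$ and that all the maps played so far lie in $\mathcal R_{c_j}$.
Then I plays some $d_j\leq\alpha(c_j)$. She lets $T_j$ be the restriction of
$S_{k_j}$ to $X(c_j,d_j]$. She then plays $c_{j+1}=a_{k_{j+1}}$, where
$k_{j+1}>k_j$ belongs to $M$ and is so large that $T_j\in\mathcal R_{c_{j+1}}$
and $T_j$ takes its values in $X(d_j,c_{j+1}]$. The family $(T_j)$ is
$K$-isomorphic, a contradiction.

So II has a winning strategy for some $K$. Let $c'$ be its first move. If
$c'>0$, she can start with $0$ instead, as follows. When I plays $d_0$, she
chooses $d'>\max(d_0,c')$ and a rational map $L\colon X(0,c']\to X(d_0,d']$ with
$$
N^{-1}\norm x\leq\norm{Lx}\leq N\norm x,
$$
where $N$ depends only on $\dim X(0,c']$. She submits $d'$ to her old strategy
and receives $T'$ and $c_1$. She plays $c_1$ and the restriction of
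$LP_{(0,c']}+T'P_{(c',d']}$ to $X(0,d_0]$, and then goes on with the old
strategy. The values of $L$ are supported before those of all the other maps, so
by \eqref{unc} she wins with constant $2\max(K,N)$.
\end{proof}

We fix this $K$ and this strategy. We write $Y\approx Z$ if $Y$ and $Z$ are
isomorphic with a constant depending only on $K$. From now on, a {\em position}
is a finite run $p$, played according to the strategy, in which I is to move.
Its last integer is $c(p)$, and for $d>c(p)$ we let $T_{p,d}$ be the map which II
plays in reply to $d$.

A single run leaves out the intervals $(d_j,c_{j+1}]$, so we play two runs in
turn. A {\em double run} consists of integers $c_j,d_j$ and maps
$$
T_j\colon X(c_j,d_j]\to X(d_j,c_{j+2}],\qquad j\geq 0,
$$
such that $c_0=c_1=0$, $d_j>c_{j+1}$, and the terms of even index and those of
odd index each form a run played according to the strategy. When $d_j$ is
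chosen, $c_j$ and $c_{j+1}$ are already known, and any sufficiently large $d_j$
is allowed. We have
$$
0<d_0<c_2<d_1<c_3<d_2<\ldots,
$$
so the ranges of the $T_j$ are successive.

\begin{lemma}\label{double}
In a double run, let $E_j\subseteq X(c_j,d_j]$ be successive blocks, some of
which may be zero. Then $(T_j|_{E_j})$ is $2K$-isomorphic.
\end{lemma}

\begin{proof}
The maps of even index and those of odd index form two $K$-isomorphic families.
By \eqref{unc}, in each of the sums $\sum x_j$ and $\sum T_jx_j$, the even part
and the odd part have norm at most that of the whole sum.
\end{proof}

\section{The generic subspace}

\subsection{Rich decompositions}\label{richsec}
Enumerate as $(p_i,E_i)_{i\in\N}$ the pairs consisting of a position $p$ and a
non-zero rational block $E>c(p)$. A {\em $k$-string} is a sequence of successive
blocks of the form
$$
T_{p_0,d_0}E_0<T_{p_1,d_1}E_1<\ldots<T_{p_k,d_k}E_k,
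$$
where $d_i\geq k$ and $E_i\subseteq X(c(p_i),d_i]$. Since $T_{p,d}E>d$, there are
$k$-strings supported as far out as we like.

\begin{defi}
A block decomposition is {\em rich} if, for infinitely many $k$, all the members
of some $k$-string are among its terms.
\end{defi}

The rich elements of $\bd(X)$ form a dense $G_\delta$ set. If $W$ is rich, then
for every pair $(p,E)$ as above there are arbitrarily large $d$ for which
$T_{p,d}E$ is a term of $W$.

\begin{lemma}\label{copy}
Let $W$ be rich and let $Y$ be any block decomposition. Then $W$ has a
subsequence $W'$ with $[W']\approx[Y]$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is rational. We construct a double run, and at the same
time group the terms of $Y$ into blocks $F_0<F_1<\ldots$ with $F_j>c_j$. At step
$j$, let $F_j$ be the sum of the next few terms of $Y$, taking at least one, and
so many that all later terms are supported after $c_{j+1}$. By richness, we can
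choose $d_j>c_{j+1}$ so that $F_j\subseteq X(c_j,d_j]$ and $T_jF_j$ is a term of
$W$. Put $W'=(T_jF_j)_j$ and apply Lemma \ref{double}.
\end{proof}

The next lemma takes the place of the infinite $\ell_p$-sum in Pe\l czy\'nski's
decomposition method. We use the iterates of a shift instead. Only the shift
itself has to be an isomorphism, and no bound on its powers is needed.

\begin{lemma}\label{swindle}
For every block decomposition $Y$ there is a block decomposition $V$ with
$[V]\oplus[Y]\approx[V]$.
\end{lemma}

\begin{proof}
Construct a double run in which each $d_j$ is so large that $X(c_{j+1},d_j]$
contains a $j$-string. These strings together form a rich decomposition. By
Lemma \ref{copy}, there are blocks $F_j\subseteq X(c_{j+1},d_j]$, some of which
may be zero, whose closed span satisfies $[F_j]_j\approx[Y]$. Define
$$
V_0=\{0\},\qquad V_{j+1}=T_j(V_j+F_j).
$$
This makes sense: by induction, $V_j\subseteq X(d_{j-1},c_{j+1}]$ for $j\geq1$,
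and this space lies in the domain $X(c_j,d_j]$ of $T_j$. It also follows that
$V_0<F_0<V_1<F_1<\ldots$. By \eqref{unc} and Lemma \ref{double},
$$
[V_j]_j\oplus[F_j]_j\approx[V_j+F_j]_j\approx[V_{j+1}]_j=[V_j]_j.
$$
Let $V$ consist of the non-zero $V_j$.
\end{proof}

\begin{prop}\label{rich}
If $W$ is rich, then $[W]\oplus[Y]\approx[W]$ for every block decomposition $Y$.
In particular, $[W]\approx[W']$ whenever $W$ and $W'$ are both rich.
\end{prop}

\begin{proof}
Take $V$ from Lemma \ref{swindle}. By Lemma \ref{copy} and \eqref{unc}, we have
$[W]\approx[V]\oplus R$, where $R$ is spanned by some of the terms of $W$ and may
be finite-dimensional. Hence
$$
[W]\oplus [Y]\approx[V]\oplus[Y]\oplus R\approx[V]\oplus R\approx[W].
$$
If $W'$ is also rich, then $[W]\approx[W]\oplus[W']\approx[W']$.
\end{proof}

\subsection{A basis for the generic subspace}
A space with an FDD need not have a basis \cite{Sz}. It is complemented in a
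space with a basis \cite{JRZ,P}, but the classical construction uses a supremum
norm which need not be available inside $X$. We use the Haar system instead,
passing gradually from the given norm to a Euclidean one as the scale gets
finer. The estimate below is the one that makes indicators of intervals
multipliers on Sobolev spaces of small smoothness.

\begin{lemma}\label{haar}
For every non-zero block $F$ there is a block $H>F$ such that $F+H$ has a basis
with constant at most $900K^2$.
\end{lemma}

\begin{proof}
Choose a Euclidean norm $|\cdot|$ on $F$ and a number $D$ with
$|x|\leq\norm x\leq D|x|$. Fix $m\geq 1$ such that $2^{m/4-1/2}\geq 4KD$.

The first replies of II to larger and larger moves of I give maps
$S_0,S_1,\ldots\colon F\to X$ with
$$
F<S_0F<S_1F<\ldots\qquad\text{and}\qquad K^{-1}\norm x\leq\norm{S_ix}\leq K\norm x.
$$
For $i_1<\ldots<i_r$, the norm $\norm{\sum_sS_{i_s}x_s}$ on $F^r$ lies between
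$K^{-1}\max\norm{x_s}$ and $K\sum\norm{x_s}$. By compactness and Ramsey's theorem,
we may pass to a subsequence and assume that
\begin{equation}\label{spread}
\Big\lVert\sum_{s=1}^rS_{i_s}x_s\Big\rVert\leq2\Big\lVert\sum_{s=1}^rS_{j_s}x_s\Big\rVert
\end{equation}
whenever $r\leq m+1$, $i_1<\ldots<i_r$, $j_1<\ldots<j_r$ and $x_s\in F$.

Let $(h_i)_{0\leq i<2^m}$ be the $L_2$-normalised Haar functions on $[0,1)$ in
their usual order. The function $h_0=1$ has level $0$. Those of level $k$,
$1\leq k\leq m$, are supported on the dyadic intervals of length $2^{1-k}$. We
write $\ell(i)$ for the level of $h_i$ and note that
\begin{equation}\label{haarsize}
\norm{h_i}_\infty\leq2^{\ell(i)/2},\qquad\norm{h_i}_1\leq2^{(1-\ell(i))/2}.
\end{equation}
Let $G$ be the space of functions $f=\sum_ih_if_i$ with $f_i\in F$. These are the
$F$-valued functions which are constant on the dyadic intervals of length
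$2^{-m}$. We give $G$ the norm $\max(N_1,N_2)$, where
$$
N_1(f)=\Big\lVert\sum_iS_if_i\Big\rVert,\qquad
N_2(f)=\Big(\sum_i2^{\ell(i)/2}|f_i|^2\Big)^{1/2}.
$$

\smallskip\noindent{\em Step 1. For $t\in 2^{-m}\mathbb Z\cap[0,1)$,
multiplication by $1_{[0,t)}$ is a projection $Q_t$ on $G$ of norm at most $37$.}

For $0\leq k\leq m$, let $h_{i_k}$ be the Haar function of level $k$ whose
half-open supporting interval contains $t$. Multiplication by $1_{[0,t)}$ fixes
or annihilates each of the other Haar functions. Being self-adjoint, it
therefore preserves the span of the $h_{i_k}$. By \eqref{haarsize}, its matrix on
that span satisfies
$$
|q_{kl}|=\Big|\int_0^th_{i_k}h_{i_l}\Big|\leq\sqrt2\cdot2^{-|k-l|/2}.
$$
So $Q_t$ is the sum of a coordinate projection, which has norm at most $1$, and
of the operators
$$
M_rf=\sum_{k\,:\;0\leq k,\,k+r\leq m}q_{k,k+r}\,h_{i_{k+r}}f_{i_k},\qquad|r|\leq m.
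$$
By \eqref{unc} and \eqref{spread},
$N_1(M_rf)\leq2\sqrt2\cdot2^{-|r|/2}N_1(f)$. Directly from the definition,
$N_2(M_rf)\leq\sqrt2\cdot2^{-|r|/4}N_2(f)$. Hence
$$
\norm{Q_t}\leq1+3\sum_{r\in\mathbb Z}2^{-|r|/4}\leq37.
$$

\smallskip\noindent{\em Step 2. $G$ has a basis with constant at most $111$.}

Let $\chi$ be the $L_2$-normalised indicator of a dyadic interval of length
$2^{-m}$. Then $\chi=\sum_{k=0}^m\beta_kh_{i_k}$, with one Haar function from
each level, where $|\beta_k|\leq2^{(k-m)/2}$ and $|\beta_m|=2^{-1/2}$. So, for
$x\in F$,
$$
N_1(\chi x)\leq4K\norm x\leq4KD|x|\leq2^{m/4-1/2}|x|\leq N_2(\chi x).
$$
The subspace $\chi F$ of $G$ is therefore Euclidean. Concatenate orthonormal
bases of these $2^m$ subspaces, from left to right. Every partial sum projection
has the form $Q_t+\pi(Q_{t'}-Q_t)$, where $t'=t+2^{-m}$, $Q_1$ is the identity,
and $\pi$ is an orthogonal projection on one of the subspaces. Its norm is at
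most $3\cdot 37$.

\smallskip\noindent{\em Step 3. $G$ is $8K^2$-isomorphic to $F+H$ for some block
$H>F$.}

Let $G_0=\{f\in G\mid f_0=0\}$. Since $N_2$ is Euclidean, Dvoretzky's theorem
gives a linear map $\iota$ from $G_0$ onto a block supported after
$S_{2^m-1}F$, with $N_2(f)\leq\norm{\iota f}\leq2N_2(f)$. Put
$$
\Phi f=f_0+\sum_{i\geq1}S_if_i+\iota(f-h_0f_0),\qquad H=\Phi G_0.
$$
Then $H>F$ and $\Phi G=F+H$. The three summands of $\Phi f$ are successive, so
each has norm at most $\norm{\Phi f}$. It follows that
$(2K)^{-1}\norm f\leq\norm{\Phi f}\leq4K\norm f$, and this proves the lemma.
\end{proof}

\begin{prop}\label{basis}
There is a rich decomposition whose span $U$ satisfies {\rm (a)} of Theorem
\ref{universal}.
\end{prop}

\begin{proof}
Choose inductively blocks $F_0<H_0<F_1<H_1<\ldots$, where $F_k$ is the sum of the
members of a $k$-string and $H_k$ is obtained from $F_k$ by Lemma \ref{haar}. The
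blocks $B_k=F_k+H_k$ form a shrinking unconditional FDD of their closed span $U$.
Their bases have uniformly bounded constants, so, after normalising, they
concatenate to a basis $(u_n)$ of $U$. Define $I_k$ by $B_k=[u_n]_{n\in I_k}$.

Suppose that a block sequence $(z_i)$ of $(u_n)$ includes $(u_n)_{n\in I_k}$ for
all $k$ in an infinite set $A$. Each of its other terms lies in the sum of the
$B_l$ with $l$ in a single gap of $A$, the initial gap included. Hence $[z_i]$ is
spanned by a block decomposition whose terms are
\begin{itemize}
\item[-] for $k\in A$, the members of the $k$-th string and the block $H_k$;
\item[-] for each gap of $A$, the span of the $z_i$ lying in it, if non-zero.
\end{itemize}
This decomposition is rich. This applies in particular to $(u_n)$ itself, so
$[z_i]\approx U$ by Proposition \ref{rich}.
\end{proof}

\subsection{Subspaces whose dual has the approximation property}\label{apsec}
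We now show that such a subspace becomes a sum of two block decompositions after
a third is added to it. The use of convex combinations in the proof follows
M.~Feder \cite{Fed}.

\begin{lemma}\label{stable}
Let $Y$ be a subspace of $X$ such that $Y^*$ has the AP. Then there are block
decompositions $Z^0,Z^1,Z^2$ with $Y\oplus[Z^2]\simeq[Z^0]\oplus[Z^1]$.
\end{lemma}

\begin{proof}
Take a biorthogonal system $(y_i,y_i^*)$ with $[y_i]=Y$, and finitely supported
$x_i$ with $\sum\norm{y_i^*}\norm{x_i-y_i}<1$. Then $Y\simeq[x_i]$. So we may
assume that the set $Y_{00}$ of finitely supported vectors of $Y$ is dense in
$Y$.

The space $Y^*$ is separable and has the AP. By Grothendieck's theorem and local
reflexivity, there are finite rank operators $A_n$ on $Y$ such that $A_n$ and
$A_n^*$ converge strongly to the identity; see \cite[Theorem 1.e.15]{LT} and
\cite[Section 3]{Ca}. After a small perturbation, $A_nY\subseteq Y_{00}$.

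\smallskip
We claim that, given $c\geq1$ and $\eps>0$, there are $d>c$, an operator
$R\colon Y\to Y\cap X(0,d]$ and a convex combination $D$ of the projections
$P_{(0,n]}$, $c\leq n\leq d$, such that
\begin{equation}\label{tent}
P_{(0,c]}R=P_{(0,c]}|_Y,\qquad\norm{R-D|_Y}<\eps,\qquad Y\cap X(c,d]\neq\{0\}.
\end{equation}
Let $\lambda\colon P_{(0,c]}Y\to Y_{00}$ be a linear right inverse of
$P_{(0,c]}$, and put
$$
A_n'=A_n+\lambda P_{(0,c]}(I-A_n).
$$
Then $P_{(0,c]}A_n'=P_{(0,c]}|_Y$. Also $\norm{A_n'-A_n}\to0$, since $A_n^*\to I$
strongly. The finite rank operators $L_n=A_n'-P_{(0,n]}|_Y$ are uniformly
bounded, and $L_n^*\to0$ strongly because $(X_n)$ is shrinking. Identify $L_n$
isometrically with the continuous function
$(y^{**},x^*)\mapsto y^{**}(L_n^*x^*)$ on the product of the weak$^*$ compact unit
balls. By dominated convergence, $(L_n)$ is weakly null. So some convex
combination of the $L_n$, $n\geq c$, has norm less than $\eps$. This gives $R$
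and $D$, and any large $d$ will do.

\smallskip
Use the claim to choose $0=c_0<c_1<d_1<c_2<d_2<\ldots$ and operators $R_j,D_j$
satisfying \eqref{tent} for $c_j$, $d_j$ and $\eps=2^{-j}$, $j\geq 1$. Put
$R_0=D_0=0$. For $j\geq0$, the operator $R_{j+1}-R_j$ takes its values in the
block
$$
Y_j=Y\cap X(c_j,d_{j+1}].
$$
The sequences $Z^0=(Y_{2j})_j$ and $Z^1=(Y_{2j+1})_j$ are block decompositions.
The operator $D_{j+1}-D_j$ is a multiplier with values in $[0,1]$, supported in
$(c_j,d_{j+1}]$. By \eqref{unc}, the sum of these multipliers over even $j$, or
over odd $j$, converges strongly. As $\sum\norm{R_j-D_j|_Y}<\infty$, we obtain
bounded operators
$$
B_i=\sum_{j\equiv i\ ({\rm mod}\ 2)}(R_{j+1}-R_j)\colon Y\to[Z^i],\qquad i=0,1,
$$
with $B_0+B_1=I$. So the sum map $[Z^0]\oplus[Z^1]\to Y$ has a bounded right
inverse. Its kernel is isomorphic to $[Z^0]\cap[Z^1]$.

It remains to identify this intersection. A vector $z$ in it is supported in
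$\bigcup_{j\geq1}(c_j,d_j]$. Put $z_j=P_{(c_j,d_j]}z$ for $j\geq 1$, and $z_0=0$.
For every $j\geq0$ we have
$$
z_j+z_{j+1}=P_{(c_j,d_{j+1}]}z\in Y_j,
$$
and so $z_j\in Y$ by induction. Conversely,
$Y\cap X(c_j,d_j]\subseteq Y_{j-1}\cap Y_j$. Hence $[Z^0]\cap[Z^1]=[Z^2]$, where
$Z^2=(Y\cap X(c_j,d_j])_{j\geq1}$.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume (1), and let $U$ be the space of Proposition \ref{basis}, so that (a)
holds. Comeagre many elements of $\bd(X)$ are rich, and Proposition \ref{rich}
gives (2).

If $Y\sqsubseteq X$ and $Y^*$ has the AP, then by Lemma \ref{stable} and
Proposition \ref{rich},
$$
U\oplus Y\simeq U\oplus[Z^2]\oplus Y\simeq U\oplus[Z^0]\oplus[Z^1]\simeq U.
$$
Conversely, if $U\oplus Y\simeq U$, then $Y\sqsubseteq X$ and $Y^*$ is isomorphic
to a complemented subspace of $U^*$, which has an FDD. This proves (b). In
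particular $U\oplus U\simeq U$. If now $Y\simeq U\oplus R$ is as in (c), then
$$
Y\simeq U\oplus U\oplus R\simeq U\oplus Y\simeq U.
$$

Assume (2). Choose dense open sets $O_n\subseteq\bd(X)$ such that $[W]\simeq U$
for all $W\in\bigcap O_n$. Any finite sequence of successive rational blocks has
a finite extension all of whose continuations lie in $O_n$; we call this
{\em entering} $O_n$.

Build $W^0,W^1\in\bigcap O_n$ by letting them enter the sets $O_n$ in turn. Each
time one of them is extended, append to the other the block $X(a,b]$, where
$a$ is the integer reached so far and $b>a$ bounds the new supports. The
intervals $(a,b]$ partition the positive integers, so
$X\sqsubseteq[W^0]\oplus[W^1]\simeq U\oplus U$.

Now let $G_0<G_1<\ldots$ be given. Build $W^2,W^3\in\bigcap O_n$, again in turn.
Begin each extension with a block so far out that a whole interval $G_i$ lies
between it and all the blocks chosen before. Then $W^2$ and $W^3$ are disjointly
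supported, and both avoid $G_i$ for all $i$ in an infinite set $A$. Thus
$$
X\sqsubseteq U\oplus U\simeq[W^2]\oplus[W^3]\sqsubseteq\big[X_n\;\big|\;n\notin\textstyle\bigcup_{i\in A}G_i\big],
$$
which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
A hereditarily indecomposable space is not isomorphic to a proper subspace
\cite{GM}, so it is not minimal. Every Banach space has a subspace which is
hereditarily indecomposable or has an unconditional basis \cite{G1}. Hence $X$
has a subspace $X'$ with an unconditional basis, and this basis is shrinking
since $\ell_1\not\sqsubseteq X$. As $X'$ embeds into the span of every
subsequence, it is not tight in its basis. Apply Theorem \ref{criterion} to $X'$.
Since $X$ and $X'$ embed into each other, the same spaces $Y$ occur in (b) and
(c) for both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[Theorem 1.1]{FR}, a space with no tight basic sequence has a minimal
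subspace $X$. If $X$ contains $\ell_1$, take $U\simeq \ell_1$ with its usual
basis, all of whose normalised block sequences are uniformly equivalent to it.
Otherwise apply Theorem \ref{universal}. In both cases $U$ is minimal, being a
subspace of $X$. The alternatives exclude each other by
\cite[Proposition 3.3]{FR}.
\end{proof}

\section{Block minimal bases}

As in \cite{FG}, fix a countable subfield of $\mathbb R$ which contains the norm
of every finitely supported vector with coefficients in it. In this section,
``rational'' refers to this field. Let $b(X)$ be the Polish space of normalised
rational block sequences of $(e_n)$, with the product of the discrete topologies.

\begin{proof}[Proof of Theorem \ref{block}]
The space $X=[e_n]$ is minimal, so it contains an unconditional basic sequence.
Hence $(e_n)$ has an unconditional block sequence, and by block minimality it is
itself unconditional. In the same way, if $\ell_1\sqsubseteq X$, then $(e_n)$ is
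equivalent to the usual basis of $\ell_1$ and there is nothing to prove. So we
assume that $(e_n)$ is shrinking, and apply Section \ref{shifting} with
$X_n=[e_n]$. The renorming \eqref{unc} only affects constants.

Call a map {\em successive} if it sends the basis vectors of its domain to
successive vectors. In the proof of Lemma \ref{shift}, block minimality lets us
take $T$ successive, with $A$ the set of even integers. Each $S_{k_i}$ can then
be taken successive too, by applying $P_{(g_{i+1},\infty)}$ and perturbing only
non-zero coefficients. Now require all the maps in the shift game to be
successive. The proof of Lemma \ref{strategy} applies to this game, since it uses
only restrictions of the $S_k$ and the map $L$, for which we take
$Le_n=e_{n+d_0}$. So II has a winning strategy with successive maps.

Consider the countably many pairs $(p,\bar y)$, where $p$ is a position and
$\bar y=(y_1<\ldots<y_r)$ is a finite rational block sequence supported after
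$c(p)$. Call a normalised block sequence $(w_n)$ {\em full} if, for each such
pair, there are arbitrarily large $d$ such that the normalisations of
$T_{p,d}y_1,\ldots,T_{p,d}y_r$ are terms of $(w_n)$. The full sequences form a
dense $G_\delta$ subset of $b(X)$.

Let $(w_n)$ be full and let $(y_n)$ be any normalised block sequence, which after
a perturbation we may assume rational. Run the proof of Lemma \ref{copy} with the
terms $[y_n]$, using fullness to choose $d_j$. The images of the $y_n$ form a
block sequence equivalent to $(y_n)$, and their normalisations are terms of
$(w_n)$. By unconditionality, $(y_n)$ is equivalent to a subsequence of $(w_n)$,
with a constant depending only on $X$.

Two unconditional basic sequences, each equivalent to a subsequence of the other,
are permutatively equivalent, with a constant depending only on the constants
involved. This is Mityagin's Schroeder--Bernstein principle \cite{M}, used in the
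same way in \cite[Lemma 5.3]{FG}. So any two full sequences are uniformly
permutatively equivalent.

Finally, choose $(u_n)$ and intervals $I_k$ so that $(u_n)_{n\in I_k}$ includes
the required vectors for each of the first $k$ pairs, with some $d\geq k$. Every
normalised block sequence of $(u_n)$ which includes infinitely many of these
segments is full. Hence $(u_n)$ is generically homogeneous.
\end{proof}

\section{Consequences and examples}\label{limits}

\begin{cor}\label{converse}
A Banach space has a minimal subspace if and only if it has a subspace saturated
with generically homogeneous basic sequences.
\end{cor}

\begin{proof}
Every subspace of a minimal space contains such a sequence, by Theorem
\ref{main}. Conversely, suppose that $E$ is saturated with such sequences and has
no minimal subspace. The span of such a sequence is isomorphic to a proper
subspace, so by \cite{GM,G1} we may assume that $E$ has an unconditional basis.
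Since $E$ contains neither $c_0$ nor $\ell_1$, it is reflexive. By
\cite[Theorem 1.1 and Corollary 3.5]{FR}, it has a subspace in which every basic
sequence is tight. But a generically homogeneous basis is not tight, because for
any intervals $G_i$ one can avoid infinitely many of them while keeping
infinitely many $I_k$.
\end{proof}

Two dichotomies are proved in \cite[Section 4 and Theorem 5.6]{CRF} for a
separable non-Hilbertian space. First, it has a non-Hilbertian subspace which
either has an unconditional FDD or satisfies (1) below. Second, it has a
non-Hilbertian subspace which either embeds into all its non-Hilbertian
subspaces or satisfies (2) below.

\begin{cor}\label{local}
Every separable non-Hilbertian space has a non-Hilbertian subspace $U$ with one
of the following properties.
\begin{enumerate}
\item $U$ contains no direct sum of two non-Hilbertian subspaces.
\item $U$ has an FDD in which every non-Hilbertian space is tight.
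\item $U$ embeds into all its non-Hilbertian subspaces and has a generically
homogeneous basis.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that the space does not contain $\ell_1$, and that (1) and (2) do
not occur. The two dichotomies then give a non-Hilbertian subspace $X$ which
embeds into all its non-Hilbertian subspaces and has a shrinking unconditional
FDD. No tail of $X$ is Hilbertian, so there are intervals $J_0<J_1<\ldots$ such
that the distance from $X_{J_k}$ to Euclidean space tends to infinity. Then
$X\sqsubseteq X_A$ whenever $A$ contains infinitely many $J_k$, so $X$ is not
tight in its FDD. The space $U\subseteq X$ of Theorem \ref{criterion} contains a
copy of $X$ by (b), and therefore satisfies (3).
\end{proof}

The remaining observations use known spaces to mark the limits of Theorems
\ref{main} and \ref{universal}.

\begin{ex}
In Theorem \ref{main}, one cannot ask that all subsequences of $(u_n)$ span
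isomorphic spaces.
\end{ex}

\begin{proof}
The space $T^*$ is minimal, and every normalised basic sequence in it has a
subsequence equivalent to a subsequence $(t_n^*)_{n\in M}$ of the usual basis
\cite{CS}. If all further subsequences spanned isomorphic spaces, then by duality
$[t_n]_{n\in M}\simeq[t_n]_{n\in N}$ for all infinite $N\subseteq M$. This is
impossible, as the basis $(t_n)$ of $T$ is tight \cite[Corollary 4.3]{FR}.
\end{proof}

\begin{ex}
For $X=c_0$, the space $U$ of Theorem \ref{universal} has no unconditional basis.
Moreover, in {\rm (b)} the AP of $Y^*$ cannot be replaced by the bounded AP of
$Y$.
\end{ex}

\begin{proof}
There is a block decomposition of $c_0$ whose $j$-th term is $2$-isomorphic to
the space of operators on $\ell_2^j$. These spaces are then uniformly
complemented in $U$, which by the theorem of Gordon and Lewis \cite{GL} rules out
an unconditional basis. The second statement follows from the theorem of Johnson
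and Szankowski \cite{JS} that no subspace of $c_0$ is complementably universal
for the subspaces of $c_0$ with the bounded AP.
\end{proof}

\begin{ex}
The conclusion of Theorem \ref{universal} fails for $X=\ell_1$.
\end{ex}

\begin{proof}
An unconditional FDD of a subspace of $\ell_1$ is boundedly complete, so its span
is isomorphic to a dual space. Lindenstrauss \cite{L} constructed a subspace $Y$
of $\ell_1$ which is not complemented in any dual space. It is an
$\mathcal L_1$-space, so $Y^*$ has the AP. Hence (a) and (b) cannot both hold.
\end{proof}

\section{Open problems}

\begin{prob}
\begin{enumerate}
\item Does every minimal space contain an unconditional, generically homogeneous
basic sequence? By Theorem \ref{block}, a counterexample would have no block
minimal basic sequence.
\item Does $\ell_1$ have a subspace which is complementably universal for its
subspaces with a basis?
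\item Suppose that $X$ has a shrinking FDD, not necessarily unconditional, in
which $X$ is not tight. Does $X\oplus X$ embed into $X$?
\end{enumerate}
\end{prob}

\end{document}
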